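\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\OPT}{OPT}

\title{Fault-Tolerant Spanners of Instance-Optimal Weight in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-vertex fault-tolerant $(1+\eps)$-spanners for $n$ points in $\R^d$, where $d\ge2$ is fixed. The best previous constructions have weight $\eps^{-O(d)}k^2$ times that of a minimum spanning tree. Even for fixed $\eps$, this bound can exceed the optimum for the given points by a factor of order $k$. We construct a spanner of degree $O(\eps^{1-d}(k+1))$ and weight $O(\eps^{-d})\OPT_k$, where $\OPT_k$ is the least weight of a $(k+1)$-edge-connected graph on the points, with no restriction on its stretch or degree. The running time is $O(\eps^{1-d}n(\log n+k))$ in the algebraic computation tree model. The degree and weight bounds are tight in $k$ and $\eps$ together. For fixed $\eps$, the method approximates the minimum-weight fault-tolerant spanner within a factor independent of $k$ and $n$, in optimal time. The approximation extends to doubling metrics.
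\end{abstract}

\section{Introduction}

This paper concerns light networks that approximate the distances in a point set even after some of the points fail. Let $V$ be a set of $n$ points in $\R^d$, or in a metric space, and let $|uv|$ be the distance between $u$ and $v$. All graphs are simple. The weight $\omega(H)$ of a graph $H$ on $V$ is the total length of its edges, and $d_H$ is its shortest-path distance. The graph is a \emph{$t$-spanner} if $d_H(u,v)\le t|uv|$ for all $u,v\in V$. It is a \emph{$k$-vertex fault-tolerant $t$-spanner}, or $(k,t)$-VFTS, if $H-F$ is a $t$-spanner of $V\setminus F$ whenever $|F|\le k$. We assume $0\le k\le n-2$, and write $K=k+1$ and $t=1+\eps$ with $0<\eps\le1$. Hidden constants depend only on the dimension, unless a parameter is said to be fixed.

Let $M=\omega(\MST(V))$ be the weight of a minimum spanning tree, and let $\OPT_k$ be the least weight of a $K$-edge-connected graph on $V$. A $(k,t)$-VFTS is $K$-vertex-connected, so it weighs at least $\OPT_k$. We have $KM/2\le\OPT_k\le K(K+1)M$ (Lemma~\ref{lem:opt}).

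Fault-tolerant spanners go back to Levcopoulos, Narasimhan and Smid~\cite{LNS}. For fixed $t$, Czumaj and Zhao~\cite{CZ} proved that a greedy method gives degree $O(K)$ and weight $O(K^2)M$, and that some point sets require this weight. Kapoor and Li~\cite{KL} presented a method with these bounds that uses $\Theta(\eps^{-d})$ cones and time $O(\eps^{-d}n(\log n+k))$. For doubling metrics and fixed $t$, Solomon~\cite{Sol} obtained degree $O(K)$ and weight $O(K^2+K\log n)M$ in time $O(n(\log n+k))$. The strongest result we know is due to Le, Solomon and Than~\cite{LST}. In doubling dimension $d$ they obtain degree $\eps^{-O(d)}K$ and weight $\eps^{-O(d)}K^2M$ in time $\eps^{-O(d)}n(\log n+k)$. For $k=0$ in $\R^d$, Le and Solomon~\cite{LS19} showed that degree $\Omega(\eps^{1-d})$ and weight $\Omega(\eps^{-d})M$ can be necessary, and that the greedy spanner weighs $O(\eps^{-d}\log(1/\eps))M$.

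The bound $O(K^2)M$ is optimal only in the worst case. Consider the points $u_i=-i\tau$ and $v_j=1+j\tau$ on a line, where $1\le i,j\le K$ and $\tau$ is tiny. Two cliques and a perfect matching between them form a $(k,t)$-VFTS of weight about $K$. The greedy method of~\cite{CZ} examines pairs by increasing distance, and joins a pair unless it already has $K$ internally disjoint short paths. When $u_iv_j$ is examined, the $i+j-2$ points $u_1,\dots,u_{i-1},v_1,\dots,v_{j-1}$ separate $u_i$ from $v_j$. So it takes every edge $u_iv_j$ with $i+j\le K+1$, and its weight exceeds $K^2/2$.

Connectivity has served as a benchmark before. Cheriyan and Vetta~\cite{CV} showed that every metric has a $K$-vertex-connected graph of weight $O(\OPT_k)$, with no guarantee on stretch. Bodwin, Dinitz, Koranteng and Wang~\cite{BDKW} compare edge fault-tolerant spanners of general graphs with subgraphs that only preserve connectivity. In that setting the benchmark has to tolerate more faults than the spanner does.

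\paragraph{Our Results:}
For points in $\R^d$, $d\ge 2$, we construct a $(k,1+\eps)$-VFTS with
\[
\text{degree } O(\eps^{1-d}K)\quad\text{and}\quad\text{weight } O(\eps^{-d})\OPT_k
\quad\text{in time } O(\eps^{1-d}n(\log n+k))
\]
(Theorem~\ref{thm:main}). For fixed $\eps$, the weight is thus within a constant factor of the optimum on \emph{every} input, with neither $k$ nor the stretch relaxed. The earlier bounds guarantee a factor $O(K)$. The same statement for fixed $\eps$ holds in doubling metrics. The theorem also determines the worst-case degree and weight in $\R^d$: they are $\Theta(\eps^{1-d}K)$ and $\Theta(\eps^{-d}K^2)M$ (Theorem~\ref{thm:lower}). The running time is optimal when $\eps$ is fixed, and it matches the worst-case output size for every $\eps$ when $k\ge\log n$. We use three techniques.
\begin{enumerate}
\item For each of $O(\eps^{1-d})$ directions, we stretch the perpendicular coordinates by $\Theta(1/\eps)$ and solve a problem with \emph{constant} parameters. The spanning tree grows by a factor $O(1/\eps)$, which accounts for the bound $\eps^{-d}$. Long thin cells, one family for each direction, were used earlier by Bhore and T\'oth~\cite{BT} and by Gao and Har-Peled~\cite{GH}.
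\item We keep the short edges of a low-degree fault-tolerant spanner, and replace its long edges by $K$ \emph{lanes} through disjoint groups of points. Parallel tracks through disjoint balls, and our two lower bounds on $\OPT_k$, come from~\cite{CV}. The groups are a variant of the density nets used in~\cite{CDG}.
\item Groups of $K$ points give weight $O(K^2)M$ but not $O(\OPT_k)$. We therefore use groups of $\lceil K/2\rceil$ points, although faults can destroy such a group. A cluster that is $\delta$ points short of $K$ lets each of its points enter $2\delta+1$ cyclically consecutive lanes. This interpolates between the matchings and the complete bipartite graphs used in~\cite{Sol,LST}, and it is the main new step.
\end{enumerate}

Section~\ref{sec:euclid} describes two auxiliary constructions in $\R^d$, and Section~\ref{sec:props} proves their properties. Section~\ref{sec:vfts} gives and analyzes the main construction. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

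\section{Spanners in $\R^d$ Using Stretched Coordinates}
\label{sec:euclid}

We need a fault-tolerant spanner of low degree, which may be heavy, and an ordinary spanner of low degree and low weight. In this section and the next, $U$ is a set of $m\ge2$ points in $\R^d$, and $\eta>0$ is below a sufficiently small constant. We use the following result, only with $t=1.02$.

\begin{theorem}[Le and Solomon~\cite{LS23}]
\label{thm:LS}
For fixed $t>1$, a $t$-spanner of $U$ of degree $O(1)$ and weight $O(\omega(\MST(U)))$ can be computed in time $O(m\log m)$ in the algebraic computation tree model.
\end{theorem}

\subsection{Directions and Aligned Pairs}

Fix a unit vector $\sigma$. The \emph{height} of $x$ is $\xi(x)=\langle x,\sigma\rangle$, and the \emph{rise} of an ordered pair is $\mu(x,y)=\xi(y)-\xi(x)$. Put
\[
x^\perp=x-\xi(x)\sigma,\qquad Tx=\xi(x)\sigma+\eta^{-1}x^\perp,\qquad D(x,y)=\|Ty-Tx\|.
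\]
The metric $D$ is Euclidean, and it is the same for $\sigma$ and $-\sigma$. It satisfies
\begin{equation}
\label{eq:D}
|\mu(x,y)|\le|xy|\le D(x,y)\le|xy|/\eta,
\qquad \|(y-x)^\perp\|\le\eta D(x,y).
\end{equation}
An ordered pair $(x,y)$ of distinct points is \emph{$c$-aligned} if $D(x,y)\le c\mu(x,y)$. An \emph{arc} is an ordered pair of positive rise, going from its \emph{tail} to its \emph{head}.

Let $\Sigma$ be a set of $O(\eta^{1-d})$ unit vectors such that every nonzero vector is within angle $\arctan(\eta/10)$ of one of them. It can be obtained by normalizing a grid on the boundary of a cube. Every ordered pair of distinct points is $1.01$-aligned for some $\sigma\in\Sigma$.

\begin{definition}[Support]
Let $c\ge1$ and $\mu(u,v)>0$. A set $R$ of arcs \emph{$c$-supports} $(u,v)$ if there is a sequence of points of $U$ from $u$ to $v$ such that
\begin{enumerate}
\item the heights are nondecreasing,
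\item the steps have total $D$-length at most $c\mu(u,v)$, and
\item the steps that are arcs of $R$ have total rise at least $\mu(u,v)/c$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:compose}
If $R$ $c$-supports $(u,v)$ and $R'$ $c'$-supports every arc of $R$, then $R'$ $cc'$-supports $(u,v)$.
\end{lemma}
\begin{proof}
Replace each step that belongs to $R$ by its supporting sequence. Since $\mu\le D$, its $D$-length grows by a factor of at most $c'$. At least a $1/c'$ fraction of its rise is then made by arcs of $R'$.
\end{proof}

\subsection{Well-Separated Pairs}

We use the split-tree decomposition of Callahan and Kosaraju in the metric $D$, with constant separation. Property~3 below is a special case of the packing lemma for dumbbells.

\begin{theorem}[{\cite{CK}, \cite[Chapters 9 and 11]{NS}}]
\label{thm:wspd}
In time $O(m\log m)$ one can compute a binary tree with leaf set $U$ and $O(m)$ ordered pairs $(A,B)$ of leaf sets of subtrees. Each pair has representatives $a\in A$, $b\in B$ and a \emph{length} $\ell=D(a,b)$, and the following hold.
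\begin{enumerate}
\item Every ordered pair of distinct points lies in exactly one product $A\times B$.
\item The sets $A$ and $B$ have $D$-diameter at most $\ell/100$.
\item For every $\tau>0$, each point belongs to $O(1)$ pairs with length in $[\tau,2\tau]$.
\end{enumerate}
\end{theorem}

Call $(A,B)$ \emph{upward} if $\mu(a,b)\ge0.9\ell$. For an upward pair, every $(x,y)\in A\times B$ satisfies
\begin{equation}
\label{eq:up}
0.88\ell\le\mu(x,y)\le D(x,y)\le1.02\ell,
\end{equation}
and so is $2$-aligned. Conversely, if $A\times B$ contains a $1.01$-aligned pair, then $\mu(a,b)\ge0.98\ell/1.01-0.02\ell\ge0.9\ell$, and $(A,B)$ is upward.

\subsection{Methods for Low Degree and Low Weight}

Both methods treat each $\sigma\in\Sigma$ separately. They return the union of the resulting arcs, regarded as undirected edges. Algorithm~\ref{alg:degree} builds a spanner that tolerates $f\ge0$ faults.

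\begin{algorithm}[ht]
\caption{A fault-tolerant spanner of low degree (one direction)}
\label{alg:degree}
Process the upward pairs $(A,B)$ by nondecreasing length $\ell$, as follows.
\begin{enumerate}
\item A point of $A$ is \emph{closed} if it is the tail of at least $f+1$ arcs created by pairs of length at most $\ell/2$. A point of $B$ is closed if it is the head of at least $f+1$ such arcs. The other points are \emph{open}.
\item Let $A'$ be the $f+1$ highest open points of $A$, and $B'$ the $f+1$ lowest open points of $B$. If a set has fewer open points, take all of them.
\item Create all arcs in $A'\times B'$.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:weight} builds the light spanner. It uses the following procedure $\textsc{Thin}(R)$. Start with $R'=\emptyset$, and process the arcs $(x,y)\in R$ by nondecreasing height of $y$. From $x$, follow arcs of $R'$ until reaching a point $x^+$ with no outgoing arc. If $\mu(x,x^+)<\mu(x,y)/4$, add $(x^+,y)$ to $R'$. At the end, return $R'$.

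\begin{algorithm}[ht]
\caption{A spanner of low degree and low weight (one direction)}
\label{alg:weight}
\begin{enumerate}
\item Compute a $1.02$-spanner $G$ of $(U,D)$ by Theorem~\ref{thm:LS}.
\item For each edge of $G$ that has a $2$-aligned orientation $(x,y)$, put $\lambda=\mu(x,y)$ and add the following \emph{trimmed arc} $(x',y')$ to $R_0$. The point $x'$ is the highest among $x$ and the points of all sets $B$ such that $(A,B)$ has length at most $\lambda/5$ and $x\in A$. All pairs are used here, upward or not. The point $y'$ is defined from $y$ in the same way, with ``lowest'' for ``highest''.
\item Let $R_1=\textsc{Thin}(R_0)$.
\item Reverse $\sigma$ and all arcs of $R_1$, apply \textsc{Thin}, and reverse again. Return the resulting set $R_2$.
\end{enumerate}
\end{algorithm}

By Properties 1 and 2 of Theorem~\ref{thm:wspd}, a trimmed arc satisfies
\begin{equation}
\label{eq:trim}
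\begin{aligned}
D(x,x')&\le\lambda/4, &\qquad \xi(x')&\ge\xi(w)\ \text{ for all $w\in U$ with } D(x,w)\le\lambda/8,\\
D(y,y')&\le\lambda/4, &\qquad \xi(y')&\le\xi(w)\ \text{ for all $w\in U$ with } D(y,w)\le\lambda/8.
\end{aligned}
\end{equation}
In particular, its height interval lies in that of $(x,y)$, its rise is at least $\lambda/2$, and its $D$-length is at most $5\lambda/2$. So all arcs of $R_0$ are $5$-aligned.

\section{Properties: Degree, Stretch, and Weight}
\label{sec:props}

\subsection{Degree Property}

\begin{lemma}
\label{lem:deg1}
In each direction, Algorithm~\ref{alg:degree} creates $O(f+1)$ arcs at every point.
\end{lemma}
\begin{proof}
A pair creates at most $f+1$ arcs with a given tail $x$. Suppose the out-degree of $x$ first reaches $f+1$ during a pair of length $\tau$. Then $x$ is closed as a tail for all pairs of length at least $2\tau$, and it belongs to $O(1)$ pairs with length in $[\tau,2\tau]$. Heads are symmetric.
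\end{proof}

\begin{lemma}
\label{lem:thin}
Let $R$ be a set of $c$-aligned arcs and $R'=\textsc{Thin}(R)$. Then $R'$ has out-degree at most $1$, consists of $2c$-aligned arcs, and $5c$-supports every arc of $R$. Neither the total rise nor the in-degree of any point is larger in $R'$ than in $R$.
\end{lemma}
\begin{proof}
An arc is added only at a tail that has no outgoing arc, so out-degrees stay at most $1$. Suppose that $(x,y)$, of rise $\mu$, is being processed and that the arcs added so far are $2c$-aligned. The processing order gives $\xi(x)\le\xi(x^+)\le\xi(y)$. If $(x^+,y)$ is added, its rise lies in $(3\mu/4,\mu]$, and
\[
D(x^+,y)\le D(x^+,x)+D(x,y)\le 2c\cdot\mu/4+c\mu=2c\cdot 3\mu/4 .
\]
So it is $2c$-aligned. It has the same head as $(x,y)$ and no larger rise, which proves the last assertion.

Whether or not an arc is added, $R'$ now has a path from $x$ to a point $w$ with $\mu/4\le\mu(x,w)\le\mu$. This path has $D$-length at most $2c\mu$, and hence $D(w,y)\le3c\mu$. Appending the step from $w$ to $y$ gives a supporting sequence.
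\end{proof}

Applying the lemma twice shows that $R_2$ has in-degree and out-degree at most $1$, and that its arcs are $20$-aligned.

\subsection{The Spanner Property}

The next lemma is the usual induction for cone-based spanners.

\begin{lemma}
\label{lem:progress}
Let $H$ be a graph on a finite point set and $0\le\gamma<1$. Suppose that any two distinct points $u,v$ are joined by a sequence of points of total length at most $|uv|+\gamma E$, where $E>0$ is the total length of the steps that are edges of $H$. Then $H$ is a $\frac1{1-\gamma}$-spanner.
\end{lemma}
\begin{proof}
The other steps have total length at most $|uv|-(1-\gamma)E<|uv|$. By induction on the distance,
$d_H(u,v)\le E+\frac{|uv|-(1-\gamma)E}{1-\gamma}=\frac{|uv|}{1-\gamma}$.
\end{proof}

By~\eqref{eq:D}, a $c$-supporting sequence for $(u,v)$ has Euclidean length at most $\mu(u,v)+c\eta\mu(u,v)$. If its arcs are edges of $H$, then $E\ge\mu(u,v)/c$. So it meets the condition of Lemma~\ref{lem:progress} with $\gamma=c^2\eta$.

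\begin{theorem}
\label{thm:stretch1}
Algorithm~\ref{alg:degree} produces an $(f,1+O(\eta))$-VFTS.
\end{theorem}
\begin{proof}
Delete at most $f$ points. We check the condition of Lemma~\ref{lem:progress} on the remaining points, with $\gamma=8\eta$. Let $u,v$ survive. Choose a direction in which $(u,v)$ is $1.01$-aligned, and let $(A,B)$ be the upward pair containing it, of length $\ell$.

\textbf{Case 1}: $u$ or $v$ is closed for this pair. By symmetry, assume that $u$ is. Some surviving arc $(u,w)$ comes from a pair of length at most $\ell/2$. By~\eqref{eq:up}, $\mu(u,w)<\mu(u,v)$. Let $w'$ be the point of the segment $uv$ at the height of $w$. By~\eqref{eq:D},
\[
|ww'|\le\|(w-u)^\perp\|+\|(w'-u)^\perp\|\le(2+1.01)\eta\,\mu(u,w)\le4\eta|uw| .
\]
Hence the sequence $u,w,v$ has length at most $|uv|+8\eta|uw|$.

\textbf{Case 2}: Both are open. Either $u\in A'$, or $A'$ consists of $f+1$ points at least as high as $u$. So some $x\in A'$ with $\xi(x)\ge\xi(u)$ survives. Likewise some $y\in B'$ with $\xi(y)\le\xi(v)$ survives. The arc $(x,y)$ was created, and the sequence $u,x,y,v$ has $D$-length at most $1.04\ell$. By~\eqref{eq:up} it is $2$-supporting.
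\end{proof}

\begin{theorem}
\label{thm:stretch2}
Algorithm~\ref{alg:weight} produces a $(1+O(\eta))$-spanner.
\end{theorem}
\begin{proof}
We show that $R_0$ $10$-supports every $1.01$-aligned pair $(u,v)$. Then $R_2$ $O(1)$-supports it by Lemmas~\ref{lem:compose} and~\ref{lem:thin}, and Lemma~\ref{lem:progress} applies.

Translate so that $\xi(u)=0$ and $\xi(v)=L$. The graph $G$ has a path $P$ from $u$ to $v$ of $D$-length at most $1.02\cdot1.01L\le33L/32$. Orient it from $u$ to $v$. The nonnegative quantities $D(e)-\mu(e)$ sum to at most $L/32$ over its edges. An edge that is not $2$-aligned has $D(e)-\mu(e)>D(e)/2$, so such edges have total $D$-length at most $L/16$.

Put $b_0=0$. As long as $b_{j-1}<L$, let $e_j$ be the last edge of $P$ that starts at height at most $b_{j-1}$, and let $b_j$ be the height at which it ends. Then $b_j>b_{j-1}$, and the resulting edges $e_1,\dots,e_q$ occur on $P$ in this order. Their rises sum to at least $L$. Only $e_1$ starts at height at most $0$, and only $e_q$ ends at height at least $L$. If $j'\ge j+2$, then $e_{j'}$ comes after $e_{j+1}$ and therefore starts above $b_j$.

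Discard those $e_j$ that are not $2$-aligned. Discard each of $e_1$ and $e_q$ if its rise is less than $L/4$. The remaining rise is at least $7L/16$. Keep either the odd or the even indices, so that the kept edges have total rise at least $7L/32$. Their height intervals are disjoint and increase along $P$.

Suppose that $e_1=(x,y)$ is kept, with rise $\lambda\ge L/4$. The part of $P$ after $x$ has $D$-length at least $L$, so $D(u,x)\le L/32\le\lambda/8$. By~\eqref{eq:trim}, $\xi(x')\ge0$. In the same way, if $e_q$ is kept, its trimmed arc ends at height at most $L$.

Hence $u$, followed by the ends of the trimmed arcs of the kept edges, followed by $v$, is a sequence of nondecreasing height. Trimming an edge of rise $\lambda$ adds at most $\lambda$ to the $D$-length of the sequence, so this length is at most twice that of $P$. The trimmed arcs have total rise at least $7L/64>L/10$.
\end{proof}

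\subsection{The Weight Property and the Running Time}

The following definition collects what the main construction needs.

\begin{definition}[Equipped space]
\label{def:equipped}
Let $\Delta\ge1$. A finite metric space is \emph{$(\eta,\Delta)$-equipped} if for every subset $U$ of $m\ge 2$ points we can compute
\begin{enumerate}
\item[(A)] for any $f\ge0$, an $(f,1+\eta)$-VFTS of degree $O((f+1)\Delta)$, in time $O(\Delta m(\log m+f))$;
\item[(B)] a $(1+\eta)$-spanner of degree $O(\Delta)$ and weight $O(\Delta/\eta)\,\omega(\MST(U))$, in time $O(\Delta m\log m)$;
\item[(C)] a $2$-spanner of degree $O(1)$, in time $O(m\log m)$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:equipped}
Every finite subset of $\R^d$ is $(\eta,\eta^{1-d})$-equipped in the algebraic computation tree model.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:LS} gives (C). For (A) and (B), run Algorithms~\ref{alg:degree} and~\ref{alg:weight} with $\eta$ divided by a suitable constant. Their degree and stretch have been bounded above. We bound the weight and the time for one direction, and then multiply by $|\Sigma|=O(\eta^{1-d})$.

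\emph{Weight of Algorithm~\ref{alg:weight}.} By~\eqref{eq:D}, the minimum spanning tree of $(U,D)$ has $D$-length at most $\omega(\MST(U))/\eta$. So the $D$-length of $G$ is $O(\omega(\MST(U))/\eta)$. This bounds the total rise of $R_0$, and by Lemma~\ref{lem:thin} that of $R_2$. The Euclidean length of an arc of $R_2$ is at most $20$ times its rise.

\emph{Time of Algorithm~\ref{alg:weight}.} Compute the highest and lowest point of each subtree of the split tree. Traverse the tree depth first, keeping the pairs $(A,B)$ with $A$ on the current root path in a balanced search tree ordered by length. At the leaf of a point, each trimming request for that point is a prefix maximum or minimum query. In \textsc{Thin}, the point $x^+$ is the unique sink of the component of $x$ in $R'$, and a union--find structure maintains it. The total time is $O(m\log m)$.

\emph{Time of Algorithm~\ref{alg:degree}.} Keep the open tails in a priority search tree~\cite{McC}, with leaf rank as key and height as priority. Keep the open heads in a symmetric structure. When the out-degree or in-degree of a point first reaches $f+1$ at length $\tau$, queue the corresponding deletion for length $2\tau$. A deletion takes time $O(\log m)$. The set $A$ is an interval of keys, so its open points form $O(\log m)$ single nodes and heap-ordered subtrees. A traversal that stops after $f+1$ points tells us whether there are fewer than $f+1$ of them, and if so lists them. Otherwise, join the pieces under $O(\log m)$ dummy nodes of infinite priority. Then apply Frederickson's algorithm~\cite{Fre}, which selects the top $j$ elements of a heap-ordered binary tree in time $O(j)$. After first testing that both $A$ and $B$ have an open point, we thus process a pair in time $O(\log m+|A'||B'|)$. By Lemma~\ref{lem:deg1} the total is $O(m(\log m+f))$.
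\end{proof}

\section{$(k,t)$-VFTS Using Cores and Lanes}
\label{sec:vfts}

In this section $V$ is any $(\eta,\Delta)$-equipped metric space with $n\ge k+2$ points, and $\eta$ is below a sufficiently small absolute constant.

\subsection{Bounds on the Optimum}

Let $r_j(v)$ be the least radius of a closed ball around $v$ that contains at least $j$ points of $V$. The point $v$ itself counts, so $r_1(v)=0$. Put
\[
S=\sum_{v\in V}\sum_{j=1}^{K}r_j(v).
\]
The following facts are standard; see~\cite{CV} for the two lower bounds.

\begin{lemma}
\label{lem:opt}
We have $\max(S,KM)\le2\OPT_k$ and $\OPT_k\le K(K+1)M$. Also $\sum_v r_K(v)\le2KM$, and $\omega(\MST(U))\le2M$ for every $U\subseteq V$.
\end{lemma}
\begin{proof}
A $K$-edge-connected graph has minimum degree at least $K$, so $S\le2\OPT_k$. Let $c(\tau)$ be the number of components formed by the pairs at distance at most $\tau$. Then $M=\int_0^\infty(c(\tau)-1)\,d\tau$. If $c(\tau)\ge2$, a $K$-edge-connected graph has at least $Kc(\tau)/2$ edges longer than $\tau$. Integrating gives $KM\le2\OPT_k$.

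For the other claims take a tour of $V$ of length at most $2M$. The distances from each point to its $j$th successor sum to at most $2jM$. Joining each point to its next $K$ successors gives a $K$-connected graph of weight at most $K(K+1)M$. The radius $r_K(v)$ is at most the length of the $K-1$ tour edges after $v$. Finally, the tour can be shortcut to any subset.
\end{proof}

\subsection{Cores and Short Edges}

Let $Y$ be the $(k,1+\eta)$-VFTS given by (A), and fix an integer $1\le g\le K$. Let $Q(v)$ consist of $v$ and its $g-1$ nearest neighbors in $Y$, and let $h(v)=\max_{w\in Q(v)}|vw|$. Then
\begin{equation}
\label{eq:h}
r_g(v)\le h(v)\le2r_g(v).
\end{equation}
Only the upper bound for $g\ge2$ needs proof. Delete the $g-2$ nearest neighbors of $v$ in $Y$. Some point other than $v$ within distance $r_g(v)$ survives. A shortest surviving path to it has length at most $2r_g(v)$, and its first edge has length at least $h(v)$.

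\begin{lemma}
\label{lem:cores}
In time $O(\Delta n(\log n+k))$ we can compute a set $Z\subseteq V$ of \emph{centers} such that
\begin{enumerate}
\item the \emph{cores} $Q(z)$, $z\in Z$, are disjoint;
\item $h(z)\le2h(w)$ for all $z\in Z$ and $w\in Q(z)$;
\item every $v\in V$ has a center $z$ with $h(z)\le h(v)$ and $|vz|\le2h(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Find the sets $Q(v)$ by linear-time selection in the adjacency lists of $Y$. Scan the points by nondecreasing $h$. Make $v$ a center unless $Q(v)$ meets an earlier core or contains a point $w$ with $h(w)<h(v)/2$. This ensures Properties 1 and 2.

Property 3 follows by induction along the scan. It is clear if $v$ is a center. If $Q(v)$ meets an earlier core $Q(z)$, then $h(z)\le h(v)$ and $|vz|\le h(v)+h(z)$. In the remaining case, the center $z$ of $w$ satisfies $h(z)\le h(w)$ and $|vz|\le h(v)+2h(w)\le2h(v)$.
\end{proof}

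Call a pair $x,y$ \emph{long} if $\max(h(x),h(y))<\eta|xy|$, and \emph{short} otherwise. Let $Y_0$ consist of the short edges of $Y$. Charging each of them to an end with the larger value of $h$ gives
\begin{equation}
\label{eq:Y0}
\omega(Y_0)=O(K\Delta/\eta)\sum_v r_g(v).
\end{equation}

\begin{lemma}
\label{lem:long}
Let $H\supseteq Y_0$, let $c$ be a constant, and let $\eta$ be small in terms of $c$. Suppose that for every $F$ with $|F|\le k$ and every long pair $x,y\notin F$ there are $x',y'\notin F$ with
\[
|xx'|,\ |yy'|\le c\eta|xy|\qquad\text{and}\qquad d_{H-F}(x',y')\le(1+c\eta)|xy| .
\]
Then $H$ is a $(k,1+O(\eta))$-VFTS.
\end{lemma}
\begin{proof}
Fix $F$ and put $t'=(1+\eta)(1+5c\eta)\le2$. We prove $d_{H-F}(u,v)\le t'|uv|$ by induction on $|uv|$. Take a path from $u$ to $v$ in $Y-F$ of length at most $(1+\eta)|uv|$. Its short edges belong to $H$. For a long edge $xy$ on it, $|xx'|$ and $|yy'|$ are smaller than $|uv|$. The induction hypothesis, applied to these two pairs, gives $d_{H-F}(x,y)\le(1+5c\eta)|xy|$. Now sum over the path.
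\end{proof}

The choice $g=K$ already gives the worst-case bound. We will use it with five faults as a subroutine.

\begin{lemma}
\label{lem:first}
A $(k,1+O(\eta))$-VFTS of degree $O(K\Delta)$ and weight $O(K^2\Delta/\eta)M$ can be computed in time $O(\Delta n(\log n+k))$.
\end{lemma}
\begin{proof}
Take $g=K$ and number the points of each core. For $1\le i\le K$, build the spanner (B) on the set of $i$th points of the cores. Add these $K$ vertex-disjoint graphs to $Y_0$. The degree and time bounds are immediate, and the weight bound follows from~\eqref{eq:Y0} and Lemma~\ref{lem:opt}.

One of the $K$ graphs contains no fault. By Lemma~\ref{lem:cores}, for a long pair $x,y$ this graph has points $x'$ and $y'$ within $3\eta|xy|$ of $x$ and $y$. It joins them by a path of length at most $(1+\eta)(1+6\eta)|xy|$. Apply Lemma~\ref{lem:long}.
\end{proof}

\subsection{The Method}

From now on $g=\lceil K/2\rceil$. At least $K/2$ of the radii $r_1(v),\dots,r_K(v)$ are at least $r_g(v)$, so
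\begin{equation}
\label{eq:half}
K\,r_g(v)\le2\sum_{j=1}^K r_j(v).
\end{equation}
By~\eqref{eq:Y0}, we now have $\omega(Y_0)=O(\Delta/\eta)S$.

\paragraph{Lists:}
We extend each core to a list of $K$ points, using no point too often. Run Dijkstra's algorithm from the set $Z$ in the spanner (C) of $V$. This gives each point that lies in no core an \emph{owner}: a center at most twice as far from it as its nearest center. If $|Z|\ge2$, let $z^*$ be the nearest neighbor of $z$ in the spanner (C) of $Z$. Then $|zz^*|\le2|zw|$ for every center $w\ne z$, and each center equals $z^*$ for $O(1)$ centers $z$.

The \emph{pool} of $z$ consists of the points it owns, together with $Q(z^*)$ if $|Z|\ge2$. It has at least $K-g$ points, since $g\ge K-g$ and $n\ge K$. The \emph{list} $p_1(z),\dots,p_K(z)$ consists of $Q(z)$, followed by the $K-g$ pool points nearest to $z$ in order of distance. Each point is in $O(1)$ lists. Define
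\[
\rho_j(z)=\max\bigl(h(z),\,|z\,p_j(z)|\bigr),\qquad
\delta(z,\tau)=\bigl|\{j:\rho_j(z)>\tau\}\bigr| .
\]
Then $h(z)=\rho_1(z)=\dots=\rho_g(z)\le\dots\le\rho_K(z)$. The \emph{deficiency} $\delta(z,\tau)$ is nonincreasing in $\tau$.

\paragraph{Lanes:}
There are $K$ lanes, numbered $1,\dots,K$. The \emph{anchor} of lane $i$ at the center $z$ is $a_i(z)=p_{\lceil i/2\rceil}(z)$. The set $V_i=\{a_i(z):z\in Z\}$ consists of one point from each core. Every point belongs to at most two of the sets $V_i$. Sums and differences of list and lane indices are reduced modulo $K$ into $\{1,\dots,K\}$. Algorithm~\ref{alg:main} gives the construction.

\begin{algorithm}[ht]
\caption{A $(k,t)$-VFTS of instance-optimal weight}
\label{alg:main}
\begin{enumerate}
\item Compute $Y_0$, the centers and the lists, with $g=\lceil K/2\rceil$.
\item For each lane $i$, build a $(5,1+O(\eta))$-VFTS $G_i$ of $V_i$ by Lemma~\ref{lem:first}. If $|V_i|\le6$, use the complete graph.
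\item For each lane $i$, each ordered pair $(z,w)$ of centers such that $e=a_i(z)a_i(w)$ is an edge of $G_i$, and each integer $s$ with
\[
0\le s\le\min\bigl(K-1,\ 2\delta(z,\eta|e|)\bigr),
\]
create two \emph{access edges}: join $p_{i-s}(z)$ to $a_i(w)$ and to $p_i(w)$. Here $|e|$ is the length of $e$.
\item Return the union $H$ of $Y_0$, the graphs $G_i$ and the access edges, without loops or repeated edges.
\end{enumerate}
\end{algorithm}

\subsection{Properties: Low Degree, Fault Tolerance, and Low Weight}

Each $G_i$ has degree $O(\Delta)$ and, by Lemma~\ref{lem:opt}, weight $O(\Delta/\eta)M$. We first show that the lists behave like lists of nearest neighbors.

\begin{lemma}
\label{lem:lists}
If $u\in V$ is not in the list of $z$, then $\rho_K(z)\le32(|uz|+h(z))$. Moreover,
\begin{equation}
\label{eq:lists}
K\sum_{z\in Z}\sum_{j=1}^K\rho_j(z)=O(S).
\end{equation}
\end{lemma}
\begin{proof}
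Put $\tau=|uz|+h(z)$. If $u$ is in the pool of $z$, then $\rho_K(z)\le\tau$. Otherwise there is a center $w\ne z$ that owns $u$ or has $u$ in its core. In the first case $|uw|\le2|uz|$. In the second case, Lemma~\ref{lem:cores} and~\eqref{eq:h} give
\[
|uw|\le h(w)\le2h(u)\le4r_g(u)\le4\tau,
\]
because $Q(z)$ lies within $\tau$ of $u$. In both cases $|zw|\le5\tau$, so $|zz^*|\le10\tau$. Also $h(z^*)\le2r_g(z^*)\le2(|zz^*|+h(z))\le22\tau$. Thus the $g$ pool points in $Q(z^*)$ lie within $32\tau$ of $z$. This proves the first claim.

Next, $\rho_j(z)\le32(r_j(z)+h(z))$ for all $j\le K$. If some point within $r_j(z)$ of $z$ is missing from the list, this follows from the first claim. Otherwise the list has at least $j$ points within $r_j(z)$ of $z$, and $\rho_j(z)\le\max(h(z),r_j(z))$.

For $v\in Q(z)$ we have $r_j(z)\le r_j(v)+h(z)$ and $h(z)\le4r_g(v)$. Hence $\rho_j(z)\le32(r_j(v)+8r_g(v))$. By~\eqref{eq:half}, $\sum_j\rho_j(z)\le32\cdot17\sum_jr_j(v)$. Summing over the $g\ge K/2$ points of each of the disjoint cores gives~\eqref{eq:lists}.
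\end{proof}

\begin{theorem}
\label{thm:degree}
The graph $H$ has degree $O(K\Delta)$.
\end{theorem}
\begin{proof}
Each access edge is created between two list entries. Fix an entry $p_j(z)$. As the first end, it is used at most twice for each lane $i$ and each of the $O(\Delta)$ edges of $G_i$ at $a_i(z)$. As the second end, it is used only by the lanes $i$ with $i=j$ or $\lceil i/2\rceil=j$. Each of these at most three lanes uses it $O(K\Delta)$ times. So
\begin{equation}
\label{eq:entry}
\text{each list entry is used $O(K\Delta)$ times in Step 3.}
\end{equation}
Each point lies in $O(1)$ lists and in at most two lanes, and $Y_0$ has degree $O(K\Delta)$.
\end{proof}

\begin{theorem}
\label{thm:ft}
The graph $H$ is a $(k,1+O(\eta))$-VFTS.
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:long}. Let $|F|\le k$, let $x,y\notin F$ be a long pair, and put $L=|xy|$. By Lemma~\ref{lem:cores} there are centers $z,z'$ with $|xz|,|yz'|\le2\eta L$ and $h(z),h(z')\le\eta L$. Put
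\[
\tau=96\eta L,\qquad \delta=\delta(z,\tau),\qquad \delta'=\delta(z',\tau).
\]
By symmetry assume $\delta\ge\delta'$. Let $A$ be the first $K-\delta$ points in the list of $z$, and $B$ the first $K-\delta'$ points in the list of $z'$. These sets contain $Q(z)$ and $Q(z')$, so $\delta,\delta'\le K-g\le K/2$. They lie within $98\eta L$ of $x$ and of $y$, respectively. Hence they are disjoint, and $z\ne z'$.

The set $A$ contains a surviving point. Indeed, if $x$ is in the list of $z$, then $x\in A$. If it is not, Lemma~\ref{lem:lists} gives $\rho_K(z)\le\tau$, and so $|A|=K$. The same holds for $B$. Put
\[
f_A=|F\cap A|,\qquad f_B=|F\cap B|,\qquad f_O=|F\setminus(A\cup B)| .
\]
Let $I$ and $J$ be the sets of list indices of the surviving points of $A$ and $B$. Both are nonempty, and
\[
|I|=K-\delta-f_A,\qquad |J|=K-\delta'-f_B .
\]

Call lane $i$ \emph{bad} if $V_i$ contains at least four points of $F\setminus(A\cup B)$, and \emph{good} otherwise. Each point is in at most two lanes, so the number $\beta$ of bad lanes satisfies $2\beta\le f_O$.

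Consider a good lane $i$. The list of a center meets at most one core other than its own. So $V_i\cap(A\cup B)$ has at most two points other than $a_i(z)$ and $a_i(z')$. Apart from these two anchors, $V_i$ therefore contains at most five faults. Hence $G_i$ has a path $P_i$ from $a_i(z)$ to $a_i(z')$ whose interior avoids $F$ and whose length is at most $(1+O(\eta))L\le2L$. Every edge $e$ of $P_i$ has $\eta|e|\le\tau$, and so
\begin{equation}
\label{eq:mono}
\delta(z,\eta|e|)\ge\delta,\qquad \delta(z',\eta|e|)\ge\delta' .
\end{equation}

We now find a good lane $i$ and points $x'\in A\setminus F$ and $y'\in B\setminus F$ such that replacing the ends of $P_i$ by $x'$ and $y'$ gives a walk in $H$. Steps between equal points are omitted from this walk.

\textbf{Case 1}: The set $J^+$ of good lanes whose index is in $J$ is nonempty. Let $I^+=I+\{0,\dots,2\delta\}$ modulo $K$. A nonempty proper set of residues is not closed under adding $1$, so $|I^+|\ge\min(K,|I|+2\delta)$. Also
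\[
|I|+2\delta+|J^+|\ \ge\ 2K+(\delta-\delta')-(f_A+f_B+\beta)\ \ge\ 2K-k\ >\ K .
\]
Hence some $i$ lies in $I^+\cap J^+$. Choose $s$ with $0\le s\le\min(K-1,2\delta)$ and $i-s\in I$. Take $x'=p_{i-s}(z)$ and $y'=p_i(z')$. If $P_i$ is a single edge, then $x'y'$ is an access edge by~\eqref{eq:mono}. Otherwise Step 3 joins $x'$ to the second vertex of $P_i$, again by~\eqref{eq:mono}. With offset $0$, it also joins $y'$ to the next-to-last vertex of $P_i$.

\textbf{Case 2}: Every lane whose index is in $J$ is bad. Then $\beta\ge K-\delta'-f_B$. Together with $f_A+f_B+2\beta\le K-1$, this gives
\[
f_A+\beta\le\delta'-1 .
\]
All anchors at $z$ lie in $A$. So the number of lanes that are bad, or whose anchor at $z$ has failed, is at most $\beta+2f_A\le2\delta'-2$. Pick $j\in J$. The lanes $j,j+1,\dots,j+2\delta'-1$ are distinct because $2\delta'\le K$. Hence one of them, say $i$, is good and has $a_i(z)\notin F$. Take $x'=a_i(z)$ and $y'=p_j(z')$. By~\eqref{eq:mono}, Step 3 joins $y'$ to the next-to-last vertex of $P_i$. This vertex is $x'$ if $P_i$ is a single edge.

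In both cases the walk avoids $F$. Each end of $P_i$ has moved by at most $2\tau$, so the walk has length at most $(1+O(\eta))L$. Finally, $|xx'|,|yy'|\le98\eta L$.
\end{proof}

\begin{theorem}
\label{thm:weight}
We have $\omega(H)=O(\Delta/\eta)(KM+S)=O(\Delta/\eta)\OPT_k$.
\end{theorem}
\begin{proof}
We know that $\omega(Y_0)=O(\Delta/\eta)S$ and $\sum_i\omega(G_i)=O(\Delta/\eta)KM$. An access edge $p_j(z)p_{j'}(w)$ created for the edge $e=a_i(z)a_i(w)$ has length at most
\[
|e|+2\rho_j(z)+2\rho_{j'}(w).
\]
By~\eqref{eq:entry} and~\eqref{eq:lists}, the last two terms sum to $O(\Delta S)$ over all access edges.

For fixed $i$ and $(z,w)$, the first terms sum to at most
\[
2\bigl(1+2\delta(z,\eta|e|)\bigr)|e|\ \le\ 2|e|+\frac4\eta\sum_{j=1}^K\rho_j(z),
\]
since each index counted by $\delta(z,\eta|e|)$ has $\rho_j(z)>\eta|e|$. For each $z$ there are $O(K\Delta)$ choices of $i$ and $w$. By~\eqref{eq:lists}, the total is at most $4\sum_i\omega(G_i)+O(\Delta/\eta)S$. Lemma~\ref{lem:opt} gives the second bound.
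\end{proof}

\begin{theorem}
\label{thm:time}
Algorithm~\ref{alg:main} runs in time $O(\Delta n(\log n+k))$.
\end{theorem}
\begin{proof}
The graph $Y_0$ and the centers are computed within this time by (A) and Lemma~\ref{lem:cores}. The pools have total size at most $2n$, so the lists are found in time $O(n\log n)$. Since $\sum_i|V_i|=K|Z|\le2n$, the graphs $G_i$ take time $O(\Delta n\log n)$ and have $O(\Delta n)$ edges in all. Step 3 spends time $O(K)$ on each of these edges.
\end{proof}

We can now state the main theorem. A metric has \emph{doubling dimension} at most $d$ if each ball can be covered by $2^d$ balls of half its radius.

\begin{theorem}
\label{thm:main}
Let $0<\eps\le1$ and $0\le k\le n-2$, and let $d$ be fixed.
\begin{enumerate}
\item For $n$ points in $\R^d$, $d\ge2$, a $(k,1+\eps)$-VFTS of degree $O(\eps^{1-d}K)$ and weight $O(\eps^{-d})\OPT_k$ can be computed in time $O(\eps^{1-d}n(\log n+k))$ in the algebraic computation tree model. In particular its weight is $O(\eps^{-d}K^2)M$.
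\item For an $n$-point metric of doubling dimension $d$, a $(k,1+\eps)$-VFTS of degree $(2/\eps)^{O(d)}K$ and weight $(2/\eps)^{O(d)}\OPT_k$ can be computed in time $(2/\eps)^{O(d)}n(\log n+k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorems~\ref{thm:degree}--\ref{thm:time} with $\eta$ a small constant times $\eps$. For Part 1, use Theorem~\ref{thm:equipped}. Apart from its subroutines, Algorithm~\ref{alg:main} applies only arithmetic operations and comparisons to distances.

For Part 2, use \cite[Theorem 1]{LST}. For $m$ points of doubling dimension $d$, $0<\eta<1/2$ and $1\le f\le m-2$, it gives an $(f,1+\eta)$-VFTS of degree $\eta^{-O(d)}f$ and weight $\eta^{-O(d)}f^2$ times that of a minimum spanning tree, in time $\eta^{-O(d)}(m\log m+fm)$. Subsets of $V$ have doubling dimension at most $2d$. Use $f=1$ when no faults are required, and the complete graph when $m\le f+1$. This gives (A) and (B) with $\Delta=\eta^{-O(d)}$, and the choice $\eta=1/4$ gives (C).
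\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We combine a configuration with many forced edges, as in~\cite{LS19}, with clusters of about $K/2$ points, as in~\cite{CZ}.

\begin{theorem}
\label{thm:lower}
For each $d\ge2$ there is a constant $C$ with the following property. For all $0<\eps\le1$, $k\ge0$ and $n\ge CK\eps^{1-d}$, there are $n$ points in $\R^d$ on which every $(k,1+\eps)$-VFTS has $\Omega(\eps^{1-d}Kn)$ edges and weight $\Omega(\eps^{-d}K^2)M$. In particular, it has degree $\Omega(\eps^{1-d}K)$ and weight $\Omega(\eps^{-d})\OPT_k$.
\end{theorem}
\begin{proof}
Take a grid of spacing $6\eps$ in a $(d-1)$-dimensional cube of diameter $1$, starting at a corner. It has $N=\Theta(\eps^{1-d})$ sites. Place one copy in the hyperplane $x_d=0$, and another directly above it in $x_d=1$. Let $p,q$ be sites in different layers, and let $w$ be a third site, say in the layer of $p$. The function $\sqrt{1+a^2}$ is increasing for $a\ge0$ and has slope at most $1/\sqrt2$ on $[0,1]$. So $|wq|\ge|pq|-|pw|/\sqrt2$, and
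\[
|pw|+|wq|-|pq|\ \ge\ 6\eps(1-1/\sqrt2)\ >\ \sqrt2\,\eps\ \ge\ \eps|pq| .
\]
Replace each site by a cluster of $g=\lceil K/2\rceil$ points, so small that these strict inequalities persist. Call the result a \emph{block}. Arrange blocks in a row with gaps of $3$, leaving the last block incomplete if necessary, to obtain $n$ points. For large enough $C$, at least half of the blocks are complete.

Let $u,v$ lie in different layers of a complete block. Delete the other $2g-2\le k$ points of their two clusters. Every surviving path from $u$ to $v$ with an interior vertex is longer than $(1+\eps)|uv|$. So $uv$ must be an edge. Each complete block has $2gN$ points and thus forces $g^2N^2$ edges of length $\Omega(1)$. If the clusters are small enough, each block contributes $O(\eps N+1)=O(\eps N)$ to $M$. This proves the first two bounds. The last one follows from $\OPT_k\le K(K+1)M$.
\end{proof}

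Computing a spanner takes time $\Omega(n\log n)$ in the algebraic computation tree model~\cite{CDS}. With Theorem~\ref{thm:lower}, this shows that the time in Part 1 of Theorem~\ref{thm:main} is optimal for fixed $\eps$. It is also optimal for every $\eps$ when $k\ge\log n$ and $n\ge CK\eps^{1-d}$.

\section{Conclusion}
\label{sec:conclusion}

In fixed dimension and for fixed stretch, a fault-tolerant spanner of degree $O(k+1)$ costs only a constant factor more than $(k+1)$-edge-connectivity alone, and it can be found in time $O(n\log n+kn)$. In $\R^d$ the worst-case value of that factor is $\Theta(\eps^{-d})$ for every $k$.

Two questions remain. For $k=o(\log n)$, we do not know whether the time can be reduced to $O(n\log n+\eps^{1-d}(k+1)n)$. Also, the factor $\eps^{-d}$ is tight only in comparison with $\OPT_k$. A smaller ratio to the lightest $(k,1+\eps)$-VFTS itself may be possible.

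{\small
\begin{thebibliography}{99}

\bibitem{BT} S.~Bhore and C.~D. T\'oth. Online Euclidean spanners. In \emph{ESA}, 2021. arXiv:2107.00684.

\bibitem{BDKW} G.~Bodwin, M.~Dinitz, A.~Koranteng, and L.~Wang. Light edge fault tolerant graph spanners. arXiv:2502.10890, 2025.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42:67--90, 1995.

\bibitem{CDG} T.-H.~H. Chan, M.~Dinitz, and A.~Gupta. Spanners with slack. In \emph{ESA}, 2006.

\bibitem{CDS} D.~Z. Chen, G.~Das, and M.~Smid. Lower bounds for computing geometric spanners and approximate shortest paths. \emph{Discrete Appl. Math.}, 110:151--167, 2001.

\bibitem{CV} J.~Cheriyan and A.~Vetta. Approximation algorithms for network design with metric costs. In \emph{STOC}, 2005.

\bibitem{CZ} A.~Czumaj and H.~Zhao. Fault-tolerant geometric spanners. \emph{Discrete Comput. Geom.}, 32:207--230, 2004.

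\bibitem{Fre} G.~N. Frederickson. An optimal algorithm for selection in a min-heap. \emph{Inform. and Comput.}, 104:197--214, 1993.

\bibitem{GH} Z.~Gao and S.~Har-Peled. Near optimal locality sensitive orderings in Euclidean space. In \emph{SoCG}, 2024.

\bibitem{KL} S.~Kapoor and X.-Y. Li. Efficient construction of spanners in $d$-dimensions. arXiv:1303.7217, 2013.

\bibitem{LS19} H.~Le and S.~Solomon. Truly optimal Euclidean spanners. In \emph{FOCS}, 2019. arXiv:1904.12042.

\bibitem{LS23} H.~Le and S.~Solomon. A unified framework of light spanners I: Fast (yet optimal) constructions. arXiv:2106.15596. Conference version in \emph{STOC}, 2023.

\bibitem{LST} H.~Le, S.~Solomon, and C.~Than. Optimal fault-tolerant spanners in Euclidean and doubling metrics: Breaking the $\Omega(\log n)$ lightness barrier. In \emph{FOCS}, 2023. arXiv:2306.11226.

\bibitem{LNS} C.~Levcopoulos, G.~Narasimhan, and M.~Smid. Efficient algorithms for constructing fault-tolerant geometric spanners. In \emph{STOC}, pages 186--195, 1998.

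\bibitem{McC} E.~M. McCreight. Priority search trees. \emph{SIAM J. Comput.}, 14:257--276, 1985.

\bibitem{NS} G.~Narasimhan and M.~Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{Sol} S.~Solomon. From hierarchical partitions to hierarchical covers: Optimal fault-tolerant spanners for doubling metrics. In \emph{STOC}, 2014. arXiv:1304.8135.

\end{thebibliography}
}

\end{document}
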